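\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,url}
\newtheorem{definitn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{remrk}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sum-Distinct Subsets of Arbitrary Codebooks\\ and a Question of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of real numbers is dissociated if its subset sums are pairwise different. In 1965, Erd\H{o}s asked whether every set of $n$ reals has a dissociated subset of size $\lfloor\log_2 n\rfloor$. We answer this question in the affirmative for all sufficiently large $n$. More precisely, the size that can always be guaranteed is $\log_2 n+\Theta(\log\log n)$, with the coefficient of $\log_2\log_2 n$ lying between $1/3-o(1)$ and $1/2+o(1)$. We prove the corresponding bounds for sums with bounded integer weights and for codewords in any real vector space. The upper bound is the classical sphere packing bound. The lower bound is new. It uses a random coding argument in which the codewords are prescribed and the randomness lies in a hash function.
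\end{abstract}

\section{Introduction}

Sets with distinct subset sums, also called \emph{dissociated} sets, were first considered by Erd\H{o}s in the 1930s. Let $F(n)$ be the largest size of such a subset of $\{1,\ldots,n\}$. The powers of two give $F(n)>\log_2 n$. Erd\H{o}s and Moser \cite{Erdos55} used the second moment of a random subset sum to show that $F(n)\le\log_2 n+\frac12\log_2\log_2 n+O(1)$. For seventy years, only the additive constants in these bounds were improved \cite{Bohman,DFX}. In 2026, a construction found by the GPT-6 Astra model showed that $F(n)-\log_2 n$ is unbounded \cite{FME}. Alexeev subsequently gave a graph-based construction, which to our knowledge yields the second-order term $\frac13\log_2\log_2 n$ (see \cite{EP1}), and Costa \cite{Costa} adapted these constructions to ternary weights.

All of these results let the designer choose the numbers. In \cite{Erdos65}, Erd\H{o}s posed the problem in which the numbers are given. Let $f(n)$ be the largest integer such that \emph{every} set of $n$ reals has a dissociated subset of size $f(n)$. Greedy selection gives $f(n)\ge\lfloor\log_3 n\rfloor$, and Erd\H{o}s asked whether
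\begin{equation}
f(n)\ge\lfloor\log_2 n\rfloor.\label{eq:question}
\end{equation}
This is Problem 963 in the collection \cite{EP963}. The strongest earlier result known to us is $f(n)\ge(1-o(1))\log_2 n$, posted by KoishiChan in the discussion of that problem. It combines random dilations modulo a prime with a second moment estimate and a recursion, and it falls short of $\log_2 n$ by a term of order $(\log\log n)^2$.\footnote{The bounds of Alexeev and KoishiChan are quoted from memory of online postings. None of our proofs depends on them.} For a \emph{fixed} system of linear equations, Koml\'os, Sulyok and Szemer\'edi \cite{KSS} showed that arbitrary sets of integers are no worse than intervals, up to a constant factor. Their theorem does not apply here, since the length of the equations grows with $n$ and a constant factor is too much to lose.

In coding theory, sets of this type appear as superimposed codes. Dai and Milenkovic \cite{DM} introduced weighted superimposed codes (WSCs), in which sparse combinations of real codewords with bounded integer weights must be distinguishable. Extending an argument of F\"uredi and Ruszink\'o \cite{FR}, they bounded the size of a WSC by observing that superpositions of $K$ unit vectors spread over a distance of order $\sqrt K$. They also showed that this spread can be exploited. Since a nonzero integer weight has magnitude at least one, a random code turns the spread into a gain of order $\log K$ bits per real dimension.

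A gain of the same order appears in the question of Erd\H{o}s. Here there is one real dimension and $K\approx\log_2 n$, so a gain of order $\log K$ bits means an excess of order $\log\log n$ over (\ref{eq:question}). Since the codewords cannot be drawn at random, we select them with a random hash function. Integrality of the weights makes this possible: if the selected numbers are close to each other, the weights of any relation among them must add up to exactly zero. The same constraint lets us exploit the spread of the superpositions, through a modular variant of the recent constructions for intervals.

Our main result is that
\[
\left(\tfrac13-o(1)\right)\log_2\log_2 n\;\le\; f(n)-\log_2 n\;\le\;\left(\tfrac12+o(1)\right)\log_2\log_2 n.
\]
This proves (\ref{eq:question}) for all large $n$ and determines the order of the second term of $f(n)$. In particular, every large set of reals beats the powers of two by an unbounded margin.

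Section~\ref{sec:app} describes two settings in which the problem arises, and Section~\ref{sec:def} fixes the notation. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:ub} proves the upper bound, and Sections~\ref{sec:block} and~\ref{sec:general} prove the lower bound. Section~\ref{sec:concl} concludes, and two elementary lemmas are proved in the Appendix.

\section{\label{sec:app}Motivating Applications}

The selection problem has one interpretation in communication and another in additive combinatorics.

\emph{The adder channel with prescribed signatures}: Suppose that $n$ transmitters have distinct signatures $\mathbf v_1,\ldots,\mathbf v_n$ in a real vector space, fixed by their hardware or location. Each scheduled transmitter sends its signature multiplied by a symbol from $\{0,\ldots,t\}$, and the receiver observes the noiseless sum. We ask how many transmitters can always be scheduled together so that all symbols are uniquely decodable.

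\emph{Additive dimension}: The largest size of a dissociated subset of $A$ is known as the additive dimension of $A$; see \cite{LY} for a discussion of dissociated bases. It serves as a substitute for linear dimension. In a vector space over $\mathbb F_2$, every set of $n$ points has dimension at least $\log_2 n$. Question (\ref{eq:question}) asks for the same inequality over the reals. Some assumption on the group is needed, as $\mathbb F_3^{\,r}$ has additive dimension $r$.

\section{\label{sec:def}Definitions and Terminology}

We fix a positive integer $t$ and write
\[
q=t+1,\qquad B_t=\{-t,\ldots,t\},\qquad\mathbb T=\mathbb R/\mathbb Z.
\]
Logarithms without a base are natural. Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ may depend on $t$. A \emph{codebook} is a finite set of real numbers.

\begin{definitn}
A codebook $S=\{a_1,\ldots,a_k\}$ is \emph{$t$-independent} if $\sum_i x_ia_i\ne0$ for every nonzero $\mathbf x\in B_t^k$. Equivalently, the $q^k$ superpositions with weights in $\{0,\ldots,t\}$ are distinct.
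\end{definitn}

Let $\dim_t(A)$ be the largest size of a $t$-independent subset of $A$, and put
\[
f_t(n)=\min\left\{\dim_t(A):\;A\subset\mathbb R,\;|A|=n\right\}.
\]
A set is dissociated exactly when it is $1$-independent, so $f=f_1$.

Two auxiliary objects are needed for the lower bound. We write $|I|$ for the length of an arc $I\subset\mathbb T$.

\begin{definitn}
Arcs $I_1,\ldots,I_k\subset\mathbb T$ of positive length form a \emph{template} of size $k$ if $\sum_i x_iu_i\ne0$ in $\mathbb T$ whenever
\begin{enumerate}
\item $u_i\in I_i$ for all $i$, and
\item $\mathbf x\in B_t^k$ is nonzero and $\sum_i x_i=0$.
\end{enumerate}
The \emph{cost} of the template is $W=\left(\sum_i|I_i|^{-1/2}\right)^2$.
\end{definitn}

\begin{definitn}
Let $d,D,s$ be positive integers. Integers $b_1,\ldots,b_d$ form a \emph{modular code} with parameters $(d,D,s)$ if every nonzero $\mathbf x\in B_t^d$ with $\sum_v b_vx_v\equiv0\pmod D$ satisfies $\left|\sum_v x_v\right|\ge s$.
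\end{definitn}

\section{\label{sec:main}On the Cardinality of Independent Subcodes}

The following theorem determines $f_t(n)$ up to a constant factor in the second term.

\begin{thm}
\label{thm:main}For fixed $t$ and $n\to\infty$,
\begin{align}
f_t(n)&\ge\log_q n+\tfrac13\log_q\log n-2\log_q\log\log n-O(1),\label{eq:lb}\\
f_t(n)&\le\log_q n+\tfrac12\log_q\log n+O(1).\label{eq:ub}
\end{align}
In particular, for all sufficiently large $n$, every set of $n$ reals has a dissociated subset with more than $\log_2 n$ elements.
\end{thm}

\begin{remrk}
Every finitely generated torsion-free abelian group embeds in $\mathbb R$. Hence (\ref{eq:lb}) holds for any $n$ distinct vectors in a real vector space. For unit vectors, a $2t$-independent subset is a WSC in the sense of \cite{DM}, with weight alphabet $B_t$ and no sparsity restriction. Its minimum distance is positive, but we claim no lower bound on that distance.
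\end{remrk}

\begin{remrk}
All constants are effective, but the resulting threshold for (\ref{eq:question}) is very large. We do not settle (\ref{eq:question}) for the finitely many $n$ below it.
\end{remrk}

\begin{remrk}
Since $f(n)\le F(n)$, a coefficient larger than $1/3$ in (\ref{eq:lb}) for $t=1$ would also improve the best construction known to us for intervals.
\end{remrk}

Most of the work concerns codebooks of bounded dynamic range, for which the error term is slightly better.

\begin{thm}
\label{thm:block}Let $N>0$, and let $A\subset[N,2N]$ have $m$ elements. For sufficiently large $m$,
\[
\dim_t(A)\ge\log_q m+\tfrac13\log_q\log m-\log_q\log\log m-O(1).
\]
\end{thm}

The proof has three steps. First, a random hash function embeds any template of cost $W$ in any such codebook with $m>4tW$. Second, we construct modular codes whose modulus is of order $s\,q^d/d^{1/3}$. Third, we convert such a code into a template.

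The third step needs care. Placing a short arc at each of the $d$ residues multiplies the cost by about $d^3$, which outweighs the gain $d^{1/3}$. We therefore add $O(\log d)$ arcs at smaller scales, with geometrically growing lengths. They supply enough extra elements to recover the factor $d^3$. In return, $s$ must be of order $\log d$.

\section{\label{sec:ub}Proof of the Upper Bound by Sphere Packing}

The argument is that of \cite{Erdos55}, and it is the one-dimensional form of the argument in \cite{FR,DM}. We include it for completeness.

Let $\{a_1,\ldots,a_k\}\subset\{1,\ldots,n\}$ be $t$-independent. Put $\xi=\sum_i w_ia_i$, where the $w_i$ are independent and uniform on $\{0,\ldots,t\}$. Then $\xi$ is uniform on $q^k$ distinct integers, and its variance is
\[
\sigma^2=\frac{q^2-1}{12}\sum_i a_i^2\le\frac{q^2kn^2}{12}.
\]
By Chebyshev's inequality, at least three quarters of these integers are within $2\sigma$ of the mean. Therefore
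\[
\tfrac34q^k\le4\sigma+1\le2qn\sqrt k,
\]
and so $q^k\le3qn\sqrt k$. Since $\sqrt k\le q^{k/2}$, this gives $k=O(\log n)$. Substituting this estimate into the right-hand side proves (\ref{eq:ub}).

\section{\label{sec:block}Proof of the Lower Bound for Codebooks of Bounded Dynamic Range}

Theorem~\ref{thm:template} in Section~\ref{sub:template} provides, for every large $k$, a template of size $k$ and cost
\[
W_k=O\left(q^kk^{-1/3}\log k\right).
\]
Theorem~\ref{thm:embed} in Section~\ref{sub:embed} shows that $\dim_t(A)\ge k$ whenever $m>4tW_k$. For a constant $C$, set
\[
k=\left\lfloor\log_q m+\tfrac13\log_q\log m-\log_q\log\log m-C\right\rfloor.
\]
For large $m$ we have $\frac12\log_q m\le k\le2\log_q m$. Hence $W_k=O(q^{-C}m)$, with an implied constant independent of $C$. Taking $C$ large enough gives $m>4tW_k$, which proves Theorem~\ref{thm:block}.

\subsection{\label{sub:embed}Random Embedding of a Template}

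Selecting elements by a random map to the circle goes back to \cite{Erdos65}. We add a random shift, as in pairwise independent hashing. A shifted map does not preserve all relations, so the elements are chosen in such a way that it preserves the relevant ones.

\begin{thm}
\label{thm:embed}Suppose that there is a template of size $k$ and cost $W$. If $N>0$ and $A\subset[N,2N]$ has $m>4tW$ elements, then $\dim_t(A)\ge k$.
\end{thm}

\begin{IEEEproof}
Let $I_1,\ldots,I_k$ be the template, and put
\[
\varepsilon_i=\frac{|I_i|^{-1/2}}{2t\sqrt W},\qquad\text{so that}\qquad\sum_i\varepsilon_i=\frac1{2t}.
\]
By Lemma~\ref{lem:dense} in the Appendix, there is a point $c\in[N,2N]$ for which all the sets
\[
A_i=\{a\in A:\;|a-c|\le\varepsilon_iN\}
\]
satisfy $|A_i|\ge\varepsilon_im/2$.

The group generated by $A$ is free abelian of finite rank. Define a random homomorphism $\chi$ from this group to $\mathbb T$ by sending the elements of a basis to independent uniform points. Let $\beta\in\mathbb T$ be uniform and independent of $\chi$, and put
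\[
H(a)=\chi(a)+\beta.
\]
For $a\ne a'$, the difference $H(a)-H(a')=\chi(a-a')$ is uniform. Moreover, $H(a')$ is uniform given $\chi$. Thus the variables $H(a)$, $a\in A$, are uniform and pairwise independent.

Let $X_i$ be the number of $a\in A_i$ with $H(a)\in I_i$. Then
\[
\mathrm E[X_i]=|A_i|\,|I_i|\ge\frac{m|I_i|^{1/2}}{4t\sqrt W},\qquad\mathrm{Var}[X_i]\le\mathrm E[X_i].
\]
Chebyshev's inequality and the union bound give
\[
\Pr\left(X_i=0\text{ for some }i\right)\le\sum_i\frac1{\mathrm E[X_i]}\le\frac{4t\sqrt W}{m}\sum_i|I_i|^{-1/2}=\frac{4tW}{m}<1.
\]
We may therefore fix $\chi$, $\beta$ and elements $a_i\in A_i$ such that $H(a_i)\in I_i$ for all $i$.

Suppose that $\sum_i x_ia_i=0$ with $\mathbf x\in B_t^k$. Then
\[
c\,\Big|\sum_i x_i\Big|=\Big|\sum_i x_i(c-a_i)\Big|\le tN\sum_i\varepsilon_i=\frac N2<c.
\]
Since $\sum_i x_i$ is an integer, it equals zero. Consequently,
\[
\sum_i x_iH(a_i)=\chi\Big(\sum_i x_ia_i\Big)+\Big(\sum_i x_i\Big)\beta=0.
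\]
The definition of a template forces $\mathbf x=\mathbf 0$. In particular the $a_i$ are distinct, and they form a $t$-independent set.
\end{IEEEproof}

\subsection{\label{sub:modular}Modular Codes with a Small Modulus}

In a modular code, vectors of $\{0,\ldots,t\}^d$ whose coordinate sums differ by less than $s$ must receive different residues. Most coordinate sums lie in an interval of length $O(\sqrt d)$. For $s\le\sqrt d$, sphere packing therefore shows that $D$ is at least of order $s\,q^d/\sqrt d$. We now attain $s\,q^d/d^{1/3}$.

The construction below was worked out with the results for intervals \cite{FME,EP1} in mind, and we claim no originality for its mechanism or for the exponent $1/3$. The fact that about $h^3$ local splitting moves spread a unit mass over a distance $h$ is also familiar from the overhang problem \cite{Overhang}.

\begin{thm}
\label{thm:modular}Let $s,h,d$ be integers with $1\le s\le h$ and $d\ge3qh^3$. There is a modular code with parameters $(d,D,s)$ such that
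\[
D\le\frac{2s}{h}\,q^d.
\]
\end{thm}

\begin{IEEEproof}
If $b_1,\ldots,b_d$ has parameters $(d,D,s)$, then $qb_1,\ldots,qb_d,1$ has parameters $(d+1,qD,s)$. Indeed, reduction modulo $q$ shows that the last weight of any relation is zero. Since $s+qh^2(h+1)\le3qh^3$, it suffices to construct a code with $D\le2sq^d/h$ for
\[
d=s+qh^2(h+1).
\]

\emph{Step 1: The construction.} We move a mass on the sites $0,1,2,\ldots$ according to a schedule $r_1,\ldots,r_d$ of positive sites. The schedule begins with $s,s-1,\ldots,1$. It continues with $h(h+1)$ copies of the loop
\[
1+t,\;1+2t,\;\ldots,\;1+ht,\;\;ht,\;ht-1,\;\ldots,\;1,
\]
which has $qh$ terms and visits every site in $[1,ht]$. Note that
\begin{equation}
r_{v+1}\in\{r_v-1,\;r_v+t\}\quad(1\le v<d),\qquad r_d=1.\label{eq:schedule}
\end{equation}

Let $\mathbf e_j$ denote a unit mass at site $j$. Given $\kappa\in\mathbb Z$ and $\mathbf x\in\mathbb Z^d$, start from $\mathbf c_0=\kappa\,\mathbf e_s$. For $v=1,\ldots,d$, define
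\begin{align}
y_v&=\mathbf c_{v-1}(r_v),\qquad z_v=\frac{y_v+x_v}{q},\label{eq:split}\\
\mathbf c_v&=\mathbf c_{v-1}-y_v\,\mathbf e_{r_v}+z_v\,\mathbf e_{r_v+t}+(y_v-z_v)\,\mathbf e_{r_v-1}.\label{eq:update}
\end{align}
At this point, masses may be negative or fractional. The total mass always equals $\kappa$, and step $v$ changes the first moment by $tz_v-(y_v-z_v)=x_v$. Hence
\begin{equation}
\sum_j j\,\mathbf c_d(j)=\kappa s+\sum_v x_v.\label{eq:moment}
\end{equation}

Let $Z=\kappa-\mathbf c_d(0)$ be the final mass outside site $0$. It is a linear form in $(\kappa,\mathbf x)$, and each step involves one division by $q$. Therefore
\begin{equation}
q^dZ=D\kappa+\sum_v b_vx_v\label{eq:form}
\end{equation}
for certain integers $D,b_1,\ldots,b_d$. We show that they form the required code.

\emph{Step 2: The size of the modulus.} Take $\kappa=1$ and $\mathbf x=\mathbf 0$. Then $\mathbf c_v$ is the distribution of a particle that starts at $s$ and moves at time $v$ only if it is at $r_v$. A move is $+t$ with probability $1/q$, and $-1$ with probability $t/q$. By (\ref{eq:form}), $D/q^d$ is the probability that the particle does not end at $0$. This probability is positive, because all moves may be to the right. Thus $D\ge1$.

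The successive moves of the particle are the steps of the random walk in Lemma~\ref{lem:ruin} of the Appendix. While the particle is in $[1,ht]$, it moves at least once in each loop. Once it is at $0$, it never moves again. So if the walk first leaves $[1,ht]$ at site $0$, and does so within $h(h+1)$ steps, the particle ends at $0$. Lemma~\ref{lem:ruin} gives $D/q^d\le2s/h$.

\emph{Step 3: Integrality.} Let $\mathbf x\in B_t^d$ be nonzero, with $\sum_v b_vx_v\equiv0\pmod D$. Run the process with the integer $\kappa=-\frac1D\sum_v b_vx_v$, so that $Z=0$. Replacing $\mathbf x$ by $-\mathbf x$ if necessary, assume that $\kappa\ge0$. We claim that every $z_v$ is an integer.

Let $M_v$ be the additive group generated by $1,z_1,\ldots,z_v$, with $M_0=\mathbb Z$. By induction from (\ref{eq:update}), all entries of $\mathbf c_v$ lie in $M_v$. More precisely,
\[
\mathbf c_v(r_v+t)\in z_v+M_{v-1},\qquad\mathbf c_v(r_v-1)\in-z_v+M_{v-1}.
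\]
Together with (\ref{eq:schedule}) and (\ref{eq:split}), this yields
\begin{equation}
qz_{v+1}\in\pm z_v+M_{v-1}\quad(1\le v<d),\qquad Z\in z_d+M_{d-1}.\label{eq:chain}
\end{equation}

Suppose that some $z_v$ is not an integer. As $q^dz_v\in\mathbb Z$, there is a prime $p$ dividing $q$ whose valuation $\nu$ satisfies $\nu(z_v)<0$. Call an index $v$ a \emph{record} if $\nu(z_v)<0$ and $\nu(z_v)<\nu(z_w)$ for all $w<v$. For such an index, every element of $M_{v-1}$ has larger valuation than $z_v$.

The first index with negative valuation is a record. If $v<d$ is a record, then (\ref{eq:chain}) gives
\[
\nu(z_{v+1})=\nu(z_v)-\nu(q)<\nu(z_v),
\]
so $v+1$ is a record as well. Hence $d$ is a record, and $\nu(Z)=\nu(z_d)<0$. This contradicts $Z=0$ and proves the claim.

\emph{Step 4: Nonnegativity.} All masses are now known to be integers. Suppose that $\mathbf c_{v-1}$ is nonnegative, as is the case for $v=1$. Then $y_v\ge0$. Since $|x_v|<q$, equation (\ref{eq:split}) gives
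\[
-1<z_v<\frac{y_v}{q}+1\le y_v+1.
\]
Thus $0\le z_v\le y_v$, and $\mathbf c_v$ is nonnegative too.

If $\kappa=0$, all masses vanish. Then $y_v=z_v=0$ and $x_v=0$ for every $v$, which was excluded. Hence $\kappa\ge1$. Finally, $Z=0$ and nonnegativity imply that $\mathbf c_d$ is supported on site $0$. By (\ref{eq:moment}), $\left|\sum_v x_v\right|=\kappa s\ge s$.
\end{IEEEproof}

\subsection{\label{sub:template}Templates of Small Cost}

We begin with a simpler construction that does not use modular codes. For $D=1$, it is already a template of size $\ell$ and cost $O(q^\ell)$.

\begin{thm}
\label{thm:fine}For all positive integers $D$ and $\ell$, there are intervals $J_0,\ldots,J_{\ell-1}\subset(0,\frac12)$ with the following properties.
\begin{enumerate}
\item If $u_j\in J_j$ for all $j$ and $\mathbf x\in B_t^\ell$ is nonzero, then
\[
0<\Big|\sum_j x_ju_j\Big|<\frac1{2D}.
\]
\item $\sum_j|J_j|^{-1/2}\le51\,(q^\ell D)^{1/2}$.
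\end{enumerate}
\end{thm}

\begin{IEEEproof}
Put
\[
\alpha_0=\frac1{64\,q^\ell D},\qquad\alpha_{j+1}=q\left(1+2^{-j/2}\right)\alpha_j,\qquad J_j=\left[\alpha_j,\left(1+2^{-j/2}\right)\alpha_j\right].
\]
Since $\prod_{j\ge0}(1+2^{-j/2})\le\exp(2+\sqrt2)<32$, we have $\alpha_\ell<1/(2D)$. The inequality $\alpha_j+t\max J_j\le\alpha_{j+1}$ gives, by induction,
\[
t\sum_{i<j}\max J_i<\alpha_j\qquad(0\le j\le\ell).
\]
The case $j=\ell$ proves the upper bound in 1) and shows that the intervals lie in $(0,\frac12)$. For the lower bound, take the largest $j$ with $x_j\ne0$. The term $x_ju_j$ has magnitude at least $\alpha_j$, so the earlier terms cannot cancel it.

For 2), note that $\alpha_j\ge2^j\alpha_0$, and hence $|J_j|\ge2^{j/2}\alpha_0$. Therefore
\[
\sum_j|J_j|^{-1/2}\le\frac{8\,(q^\ell D)^{1/2}}{1-2^{-1/4}}\le51\,(q^\ell D)^{1/2}.
\]
\end{IEEEproof}

We now combine these intervals with a modular code.

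\begin{thm}
\label{thm:template}For every sufficiently large $k$, there is a template of size $k$ and cost $O\left(q^kk^{-1/3}\log k\right)$.
\end{thm}

\begin{IEEEproof}
Set
\[
\ell=\left\lceil\log_q(4tk^3)\right\rceil,\qquad d=k-\ell,\qquad s=t\ell+1,\qquad h=\left\lfloor\left(\frac d{3q}\right)^{1/3}\right\rfloor.
\]
Then $s=O(\log k)$ and $h=\Theta(k^{1/3})$, so $s\le h$ for large $k$. Let $b_1,\ldots,b_d$ be the $(d,D,s)$ modular code of Theorem~\ref{thm:modular}. We take the $d$ arcs
\[
I_v=\frac{b_v}{D}+\left[0,\frac1{4tdD}\right]\pmod 1,\qquad1\le v\le d,
\]
together with the $\ell$ intervals $J_j$ of Theorem~\ref{thm:fine} for this value of $D$.

To verify that they form a template, let $\mathbf x=(\mathbf x',\mathbf x'')\in B_t^d\times B_t^\ell$ have coordinate sum zero. Suppose that
\[
\sum_v x'_vu'_v+\sum_j x''_ju''_j=0\quad\text{in }\mathbb T
\]
for some $u'_v\in I_v$ and $u''_j\in J_j$. The distance from $\frac1D\sum_v b_vx'_v$ to the nearest integer is then at most
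\[
\frac{td}{4tdD}+\frac1{2D}<\frac1D.
\]
Hence $\sum_v b_vx'_v\equiv0\pmod D$. On the other hand,
\[
\Big|\sum_v x'_v\Big|=\Big|\sum_j x''_j\Big|\le t\ell<s.
\]
By the definition of a modular code, $\mathbf x'=\mathbf 0$. It follows that the real number $\sum_j x''_ju''_j$ is an integer, and Theorem~\ref{thm:fine} forces $\mathbf x''=\mathbf 0$.

It remains to bound the cost. By the choice of $\ell$,
\[
\sum_v|I_v|^{-1/2}=\left(4td^3D\right)^{1/2}\le\left(q^\ell D\right)^{1/2}.
\]
Adding the contribution of the intervals $J_j$, we obtain
\[
W\le52^2\,q^\ell D\le52^2\cdot\frac{2s}{h}\,q^k=O\left(q^kk^{-1/3}\log k\right).
\]
\end{IEEEproof}

\section{\label{sec:general}Proof of the Lower Bound for General Codebooks}

A general codebook may occupy many dyadic ranges, none of which contains a large share of it. We compensate for this by taking additional elements from the higher ranges.

\begin{lemma}
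\label{lem:extend}Let $S$ be a possibly empty $t$-independent set of positive reals. Suppose that $a_1>t\sum_{a\in S}a$ and that $a_{j+1}\ge qa_j$ for $1\le j<r$. Then $S\cup\{a_1,\ldots,a_r\}$ is $t$-independent.
\end{lemma}

\begin{IEEEproof}
Since $a_j+ta_j\le a_{j+1}$, induction shows that
\[
a_j>t\Big(\sum_{a\in S}a+\sum_{i<j}a_i\Big)\qquad(1\le j\le r).
\]
In a relation, the largest $a_j$ with nonzero weight could not be cancelled. Every relation is therefore supported on $S$, and so it is trivial.
\end{IEEEproof}

Let $A$ consist of $n$ reals, with $n$ large. Negating $A$ if necessary, we may assume that it has $n'\ge(n-1)/2$ positive elements. Put
\[
L=\lceil2\log_2 n\rceil,\qquad w=\lceil\log_2 q\rceil+1,\qquad g=\lceil\log_2(2tL)\rceil.
\]
If $\dim_t(A)\ge L$, then $A$ satisfies the bound in (\ref{eq:lb}). We therefore assume that $\dim_t(A)<L$.

List the nonempty sets of the form $A\cap[2^j,2^{j+1})$, $j\in\mathbb Z$, from the highest range to the lowest, as $A_0,\ldots,A_{R-1}$. Thus $A_i\subset[N_i,2N_i)$, where $N_i\ge2N_{i+1}$. By the choice of $w$, each element of $A_{i-w}$ is more than $q$ times each element of $A_i$. Applying Lemma~\ref{lem:extend} with $S=\emptyset$ to one element from every $w$-th range, we see that $R<wL$.

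For $i\ge0$, let $\rho_i=\max(0,i-g+1)$ and
\[
p_i=\begin{cases}\dfrac1{2g},&i<g,\\[2ex]\dfrac1{2\rho_i(\rho_i+1)},&i\ge g.\end{cases}
\]
These numbers add up to one. Hence there is an index $i<R$ for which
\begin{equation}
m:=|A_i|\ge p_in'\ge\frac{n'}{2g(\rho_i+1)^2}.\label{eq:heavy}
\end{equation}
Here $g=O(\log\log n)$ and $\rho_i\le R=O(\log n)$, so $\log m=\Theta(\log n)$. By Theorem~\ref{thm:block} and (\ref{eq:heavy}), there is a $t$-independent set $S\subset A_i$ with
\begin{equation}
|S|\ge\log_q n+\tfrac13\log_q\log n-2\log_q\log\log n-2\log_q(\rho_i+1)-O(1).\label{eq:S}
\end{equation}

Now choose one element from each of the sets $A_{i-g},A_{i-g-w},A_{i-g-2w},\ldots$ that has a nonnegative index. This gives $\lceil\rho_i/w\rceil$ elements, each more than $q$ times the preceding one. If there are any, the first is at least
\[
2^gN_i\ge2tLN_i>t\sum_{a\in S}a,
\]
because $|S|<L$. Lemma~\ref{lem:extend} shows that
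\[
\dim_t(A)\ge|S|+\rho_i/w.
\]
The function $\rho/w-2\log_q(\rho+1)$ is bounded below for $\rho\ge0$ by a constant depending only on $t$. Combined with (\ref{eq:S}), this proves (\ref{eq:lb}), and with it Theorem~\ref{thm:main}.

\section{\label{sec:concl}Conclusions}

We showed that any $n$ distinct real codewords contain $\log_{t+1}n+\Omega(\log\log n)$ codewords whose superpositions with weights in $\{0,\ldots,t\}$ are all distinct, and that the order of the second term is best possible. For $t=1$, this answers the question of Erd\H{o}s for all sufficiently large $n$.

Two points are left open: the validity of (\ref{eq:question}) for every $n$, and the exact coefficient of the second term. The value $1/3$ enters our proof only through Theorem~\ref{thm:modular}. Modular codes within a polylogarithmic factor of the sphere packing bound would raise it to the optimal value $1/2$.

\appendix

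\subsection{A Point of Density at All Scales}

\begin{lemma}
\label{lem:dense}Let $N>0$, and let $A\subset[N,2N]$ have $m$ elements. There is a point $c\in[N,2N]$ such that, for every $\varepsilon\in(0,1]$, at least $\varepsilon m/2$ elements of $A$ lie within distance $\varepsilon N$ of $c$.
\end{lemma}

\begin{IEEEproof}
Start from $[N,2N]$, and repeatedly pass to a closed half that contains at least half of the remaining points. The $j$-th interval has length $2^{-j}N$ and contains at least $2^{-j}m$ points of $A$. Let $c$ be the common point of these intervals. For a given $\varepsilon$, use the index $j\ge0$ with $\varepsilon/2<2^{-j}\le\varepsilon$.
\end{IEEEproof}

\subsection{A Gambler's Ruin Estimate}

\begin{lemma}
\label{lem:ruin}Let $1\le s\le h$ be integers. Let $Y_0=s,Y_1,\ldots$ be a random walk whose steps are $+t$ with probability $1/q$ and $-1$ with probability $t/q$. Let $\tau$ be the first $j$ with $Y_j\notin[1,ht]$. Then
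\[
\Pr\left(Y_\tau=0\text{ and }\tau\le h(h+1)\right)\ge1-\frac{2s}h.
\]
\end{lemma}

\begin{IEEEproof}
The steps have mean zero and variance $t$, so $Y_j$ and $Y_j^2-tj$ are martingales. The stopped walk stays in $[0,t(h+1)]$. For every $j$, it follows that
\[
t\,\mathrm E[j\wedge\tau]\le\mathrm E\left[Y_{j\wedge\tau}^2\right]\le t(h+1)\,\mathrm E\left[Y_{j\wedge\tau}\right]=t(h+1)s.
\]
Hence $\mathrm E[\tau]\le(h+1)s$, and Markov's inequality gives $\Pr(\tau>h(h+1))\le s/h$. By bounded convergence, $\mathrm E[Y_\tau]=s$. Since $Y_\tau$ is either $0$ or larger than $ht$, we also have $\Pr(Y_\tau\ne0)\le s/h$. Adding the two bounds completes the proof.
\end{IEEEproof}

\end{document}
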